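# Unique Inversion of Angular Dependent 2p X-ray Absorption Spectra of V₂O₅ and Other d⁰ Oxides

Claude

*Autonomous unpublished manuscript*

We have studied whether the polarized 2p absorption spectra of a d⁰ compound fix its electronic structure. We use the electron–hole model of a cluster with any finite number of unoccupied levels and a known core-hole interaction of any strength. For almost every one-electron Hamiltonian, we prove that the spectra determine the complete 5×5 matrix of the ground-state unoccupied d density of states (DOS). This includes the nine components that the dipole selection rule hides at any single energy. For the symmetry of V₂O₅, three spectra suffice, up to the mirror that interchanges the V sites. Here the multiplet interaction removes an ambiguity that is present for independent particles.

---

Linearly polarized x-rays are a standard probe of the d states of transition metal oxides. Goering *et al.* [1] found that the angular dependence of the V 2p spectrum of V₂O₅ resembles the projected V 3d DOS, and suggested that such spectra could test electronic structure theory in detail. Two obstacles stand in the way. A dipole spectrum has only six components at each energy [2,3], whereas the d DOS matrix has fifteen. The core hole also reshapes the spectrum strongly. The second problem has been treated in the forward direction by multiplet, Bethe–Salpeter, multiple scattering and configuration interaction calculations [4–7]. The inverse problem is handled by fitting or statistical inference [8,9], which gives no guarantee that a perfect fit is the right one. Rigorous identifiability results based on polynomial moment equations have recently been obtained for spin models [10,11], but we know of none for core-level spectra. We show here that both obstacles can be overcome. The uniqueness is global, and it holds for every cluster size without assuming weak final-state effects.

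We describe a d orbital by a traceless symmetric 3×3 matrix $Q$, with angular part $\mathbf r^TQ\mathbf r$. These matrices form a five-dimensional space $\mathcal D$ with scalar product $\mathrm{tr}\,QQ'$. The unoccupied orbitals of the cluster span $\mathbb R^N$ and have a real symmetric Hamiltonian $h$, which is the unknown. It contains the crystal field and the hybridization with the other empty orbitals. A known map $P:\mathbb R^N\to\mathcal D$ of rank five gives the 3d content of an orbital. It need not be a projection, so O 2p admixture is allowed. If $h\psi_i=\lambda_i\psi_i$ and $Q_i=P\psi_i$, the DOS matrix is the spectral density of

$$g(z)=P(z-h)^{-1}P^T=\sum_i\frac{|Q_i\rangle\langle Q_i|}{z-\lambda_i}.\tag{1}$$

The $12N$ final states have one 2p hole and one electron. Their Hamiltonian is

$$H=h+W,\qquad W=C+P^TwP .$$

Here $C$ acts on the hole and contains its spin–orbit coupling and lifetimes. The 60×60 matrix $w$ acts on the 2p⁵3d¹ configuration and contains the Coulomb and exchange interactions. We take $W$ as known, with negative definite anti-Hermitian part.

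The dipole matrix element $\langle Q|r_a|p_b\rangle$ is proportional to $Q_{ab}$. Light polarized along $a$ therefore creates the spin singlet $D_a=P^TD_a^0$, where $D_a^0$ has amplitude $Q_{ab}$ on the state with hole $p_b$ and electron $Q$. The absorption for a real polarization vector $e$ is

$$I(\omega,e)=-\mathrm{Im}\sum_{ab}e_ae_b\chi_{ab}(\omega),\qquad \chi_{ab}(z)=D_a^\dagger(z-H)^{-1}D_b .$$

For $W=0$ this gives $\chi=\Phi(g)$, where $\Phi$ is the linear map with $\Phi(|Q\rangle\langle Q|)=Q^2$. This map preserves the trace and annihilates the nine components of spherical rank 4.

We consider two cases. In **case I** the site has no symmetry and one orientation. The space $\mathcal H$ of candidate Hamiltonians consists of all real symmetric matrices, and the symmetric part of $\chi$ is measured. The group $G$ of orthogonal $U$ with $PU=P$ acts by $h\mapsto UhU^T$. It changes only the basis of the orbitals without d content, and leaves $g$ unchanged.

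**Case II** has the Pmmn symmetry of V₂O₅, with $x,y,z$ along $a,b,c$. Each V atom lies on a mirror plane $y\to-y$. Thus $\mathcal H$ consists of block matrices $h'\oplus h''$ of sizes $N'\ge3$ and $N''\ge2$. The first block contains the orbitals $3y^2-r^2$, $x^2-z^2$ and $xz$, and the second contains $xy$ and $yz$. We take $P$ to project on these five orbitals, with a nonzero reduction factor for each. We take $C$ and $w$ to be rotationally invariant. The V sites are related by inversion and by the mirror $\sigma:x\to-x$, so only $\chi_{xx}$, $\chi_{yy}$ and $\chi_{zz}$ are measured. Now $G$ is generated by $\sigma$ and the basis changes within each block.

The number of independent parameters is $n=\dim\mathcal H-\dim G$. It equals $6N-15$ in case I and $4N'+3N''-9$ in case II. "Almost every" will mean outside a closed semialgebraic set of lower dimension.

**Theorem 1.** *In case I, fix any $N\ge5$, $P$ and $W$. For almost every $h$, any $\tilde h\in\mathcal H$ with the same spectra lies in the orbit $Gh$. In particular, $\tilde h$ has the same DOS matrix. For $N=5$, all fifteen elements of the crystal field matrix are determined.*

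**Theorem 2.** *In case II, let $w_P,w_D,w_F$ be the values of $w$ on the terms ¹P, ¹D, ¹F, and suppose $w_P\ne w_F$. For almost every $h$, any $\tilde h\in\mathcal H$ with the same three spectra lies in $Gh$. The DOS matrix is thus determined up to the mirror $\sigma$.*

In terms of Slater integrals [12],

$$w_P-w_F=\tfrac43G^1-\tfrac17F^2-\tfrac{18}{49}G^3 .$$

For the vanadium values $F^2=4.85$, $G^1=3.51$ and $G^3=2.00$ eV [13], this is about 3.3 eV.

We prove the two theorems together. We first establish uniqueness when $h$ is large compared with $W$. We then show that a second solution cannot appear as $h$ is varied. Standard facts on dimensions of semialgebraic sets are taken from [14].

Let $M_k$ be the measured part of $D^\dagger H^kD$, and let $F(h)$ list the real and imaginary parts of $M_1,\dots,M_{24N}$. The spectra determine the measured part of $\chi$ by the Kramers–Kronig relation. Since $\chi$ is rational with a denominator of degree $12N$, knowing $F$ is equivalent to knowing the spectra. The same holds for first variations.

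Let $\Psi$ be the measured part of $\Phi$, and put $g_k=Ph^kP^T$. Expanding $H^k$ gives

$$M_k=\Psi(g_k)+R_k(g_1,\dots,g_{k-1}),\tag{2}$$

where $R_k$ is a polynomial of degree at most $k-1$ when $g_j$ is given degree $j$. A superscript $s$ will indicate that $W$ is replaced by $sW$. Then

$$M_k^0=\Psi(g_k),\qquad M_k^s(h)=s^kM_k(h/s).\tag{3}$$

We begin with independent particles, $s=0$. In case II the orbitals of the two blocks are

$$Q'=\begin{pmatrix}\frac{m+u}2&0&r\\0&-m&0\\r&0&\frac{m-u}2\end{pmatrix},\qquad Q''=\begin{pmatrix}0&\alpha&0\\\alpha&0&\beta\\0&\beta&0\end{pmatrix}.$$

Their squares $T$ satisfy

$$\begin{aligned}Q':&\quad T_{yy}=m^2,\quad T_{xx}-T_{zz}=mu,\quad T_{xx}+T_{zz}=\tfrac12(m^2+u^2)+2r^2,\quad T_{xz}=mr;\\Q'':&\quad T_{xx}=\alpha^2,\quad T_{zz}=\beta^2,\quad T_{yy}=T_{xx}+T_{zz},\quad T_{xz}=\alpha\beta .\end{aligned}\tag{4}$$

Define $b(Q)=\det Q$ in case I, which has a single block. In case II define $b=mr$ or $b=\alpha\beta$, according to the block. We call $Q$ *good* if $b(Q)\neq0$.

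For good $Q$, real or complex, the map

$$\delta\mapsto\Psi(|Q\rangle\langle\delta|+|\delta\rangle\langle Q|)\tag{5}$$

is injective on the d orbitals of the block. Bras involve no complex conjugation. In case II injectivity follows by differentiating (4). In case I the map is $\delta\mapsto Q\delta+\delta Q$. Its eigenvalues are sums $q_i+q_j$ of eigenvalues of $Q$, and for traceless $Q$ each is $2q_i$ or $-q_k$. Taking $\delta=Q$ also shows that $\Psi(|Q\rangle\langle Q|)\ne0$.

Let $\tau$ reverse the sign of the $xy$ orbital alone.

**Lemma 1.** *For almost every $h$, the equality $F^0(\tilde h)=F^0(h)$ implies $\tilde h\in Gh$ in case I, and $\tilde h\in Gh\cup G\tau h$ in case II.*

*Proof.* Take $h$ with distinct eigenvalues and good orbitals. The $N$ poles of $\Psi(g)$ give each $\lambda_i$ and the measured part of each $Q_i^2$. In case I the Cayley–Hamilton theorem gives

$$Q=\pm\sqrt{\det Q^2}\,\left(Q^2-\tfrac12\mathrm{tr}\,Q^2\right)^{-1},$$

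so each $Q_i$ is known up to sign. The map that matches the eigenvectors of $h$ and $\tilde h$, with suitable signs, then lies in $G$.

In case II, a generic $Q'$ violates $T_{yy}=T_{xx}+T_{zz}$, which assigns every pole to its block. After the signs of the eigenvectors are chosen, (4) leaves only the signs of the $r_i$ and $\alpha_j$ open. Completeness of the eigenvectors requires $\sum m_ir_i=\sum\alpha_j\beta_j=0$ for both Hamiltonians. For generic eigenvectors no nonempty proper partial sum vanishes. The signs can therefore change only throughout a block, and these changes are generated by $\sigma$ and $\tau$. ∎

We next determine where $F^0$ fails to be locally invertible. For this we allow complex symmetric $h$.

Call $h$ *minimal* if no eigenvector lies in $\ker P$, or equivalently if the vectors $h^kP^Tq$ span the whole space. Nonminimal matrices have codimension at least 2. Indeed, in a block of size $N_B$ with $\ell\ge2$ d orbitals, a line in $\ker P$ and an eigenvalue have $N_B-\ell$ parameters, while the eigenvalue equation imposes $N_B$ conditions.

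At a minimal $h$ the orbit has dimension $\dim G$. Hence $\mathrm{rank}\,dF^s\le n$ everywhere. We call $h$ *singular* if the rank is smaller than $n$.

Moreover, at a minimal $h$ a variation with $\delta g=0$ is tangent to the orbit, as in linear system theory [15]. The scalar products of the vectors $h^kP^Tq$ are entries of the $g_k$. The rule $A\,h^kP^Tq=\delta(h^k)P^Tq$ therefore defines an antisymmetric $A$ with $AP^T=0$ and $\delta h=[A,h]$.

**Lemma 2.** *The complex singular set of $F^0$ contains no hypersurface, with one possible exception. For $N''=2$ it may contain the hyperplane $v=0$, where $v=h_{xy,yz}$.*

*Proof.* Let $h$ be a generic point of any other irreducible hypersurface $X$. Then $h$ is minimal, and we must show that $\Psi(\delta g)=0$ implies $\delta g=0$. We use two observations.

- A simple eigenvalue with good $Q$ is not a pole of $\delta g$. The double pole gives $\delta\lambda=0$, and then (5) gives $\delta Q=0$.
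- In each block $\delta g=O(z^{-2})$, because $PP^T$ is fixed. If only one pole remains in a block, its residue vanishes.

Suppose first that the eigenvalues of $h$ are distinct. If a block has only one bad level, its variation reduces to $\delta\lambda|Q\rangle\langle Q|/(z-\lambda)^2$. The equation $\Psi(|Q\rangle\langle Q|)=0$ defines a cone of codimension at least 2. This follows from (4) in case II, and from $\mathrm{tr}\,Q^2=\det Q=0$ in case I. It is therefore a condition of codimension at least 2 on a unit eigenvector, and fails generically on $X$. Thus $\delta\lambda=0$.

Two levels of one block cannot both be bad along $X$. Otherwise, in the space of eigenvalues and orthonormal frames, $X$ lifts to a component of $b(Q_1)=0$ on which $b(Q_2)=0$. The connected group $SO(N_B-1,\mathbb C)$ rotating $\psi_2,\dots,\psi_{N_B}$ preserves this component. Hence $b$ vanishes on the span of $Q_2,\dots,Q_{N_B}$. Since all the $Q_i$ together span the d orbitals of the block, this span is a hyperplane.

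In case I that is impossible. A linear factor of $\det Q$ would give a rotationally invariant hyperplane in $\mathcal D$, so $\det Q$ is an irreducible cubic. In case II the hyperplane is a coordinate plane, which forces $\psi_1$ to be parallel to a fixed vector. That condition has codimension $N_B-1$. So $N_B=2$, and $X$ is the excluded hyperplane $v=0$.

Suppose now that $X$ is a component of the discriminant of $h$. Generically there is just one double eigenvalue $\lambda$, and if it belongs to one block it forms a Jordan block. This is because symmetric matrices with a two-dimensional eigenspace have codimension 2, and away from them the coefficients of the characteristic polynomial are independent functions.

The component $X$ is invariant under the special orthogonal groups of the blocks. We may therefore assume that all eigenvectors have good orbitals. This includes the isotropic eigenvector of a Jordan block. For $N_B\ge3$ the isotropic cone is an irreducible quadric, which does not divide $b\circ P$. For $N_B=2$ the eigenvector is $(1,\pm i)$. Only the pole at $\lambda$ now remains.

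If $\lambda$ is shared by the two blocks, we obtain

$$\delta\lambda'\,\Psi(|Q'\rangle\langle Q'|)+\delta\lambda''\,\Psi(|Q''\rangle\langle Q''|)=0 .$$

The two vectors are generically independent by (4), so $\delta g=0$.

For a Jordan block, the two levels contribute $L(z)/q(z)$ to $g$. Here $q=\det(z-\kappa)$ and $L=B\,\mathrm{adj}(z-\kappa)B^T$, with $\kappa$ a symmetric 2×2 matrix, and $B$ and $\kappa$ depend holomorphically on $h$. At our point $q=(z-\lambda)^2$ and $L(\lambda)=|Q\rangle\langle Q|$ with $Q$ good. We have

$$\delta g=\delta L/q-L\,\delta q/q^2 .$$

The poles of order four and three give $\delta q=0$. Then $\mathrm{adj}(\lambda-\kappa)$ keeps rank one to first order, so $\delta L(\lambda)=|Q\rangle\langle\delta|+|\delta\rangle\langle Q|$ for some $\delta$. The double pole and (5) give $\delta=0$. The residue vanishes by the second observation. ∎

We now consider the ambiguity $\tau$ in V₂O₅, which only final-state effects can remove. Suppose that $h'$ and $h''$ have no common eigenvalue. For small $s$ define

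$$J^s(h)=\frac1{2\pi i}\oint\left(\chi^s_{xx}-\tfrac14\chi^s_{yy}\right)dz ,$$

on a contour enclosing the eigenvalues of $h''$ but not those of $h'$. This quantity is fixed by the spectra. It is analytic in $h$ and $s$, and has the expansion $J^s=J_0+sJ_1(h)+O(s^2)$. By completeness, $J_0$ does not depend on $h$.

**Lemma 3.** *With $i$ running over the levels of $h'$ and $j$ over those of $h''$,*

$$J_1(h)-J_1(\tau h)=\frac{12}{5}(w_P-w_F)\sum_{i,j}\frac{m_ir_i\,\alpha_j\beta_j}{\lambda''_j-\lambda'_i}.\tag{6}$$

*Proof.* Only the singlet block of $W$ enters in first order. There $C$ is a scalar, and

$$w=w_F+(w_P-w_F)\Pi_P+(w_D-w_F)\Pi_D ,$$

with $\Pi_P$ and $\Pi_D$ the projectors on ¹P and ¹D. The scalar terms contribute diagonal elements of $\Phi(P(z-h)^{-2}P^T)$ and $\Phi(g^2)$, which are unchanged by $\tau$.

Put $T=\Phi(g)$. Its only element that changes under $\tau$ is $t=T_{xz}=t'+t''$, where the contribution $t''$ of the second block changes sign. Since $\Phi(1)=5/3$, we have $\Pi_P=\frac35\sum_a|D^0_a\rangle\langle D^0_a|$. This projector contributes $\frac35(T^2)_{aa}$, which contains $\frac35t^2$ for $a=x$ and no $t$ for $a=y$.

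The ¹D component of $gD_a^0$ is linear in $g$ and rotationally covariant. Symmetric matrices on $\mathcal D$ contain the ranks 0, 2, 4, whereas a vector times $\mathcal D$ contains the ranks 1, 2, 3. This component is therefore a fixed multiple of $[L_a,T]$, where $L_a$ generates rotations about $a$. Direct calculation gives

$$\mathrm{tr}[L_x,T]^2=2(T_{yy}-T_{zz})^2+2t^2,\qquad \mathrm{tr}[L_y,T]^2=2(T_{zz}-T_{xx})^2+8t^2 .$$

The $t^2$ terms cancel in $\chi_{xx}-\frac14\chi_{yy}$. The first-order integrands for $h$ and $\tau h$ thus differ by $\frac35(w_P-w_F)\,4t't''$. Taking residues with the help of (4) gives (6). ∎

The right side of (6) is generically nonzero. For $N''=2$, $t''$ is a nonzero constant times $v/\det(z-h'')$, and $\tau$ reverses $v$. Then (6) gives, at $v=0$,

$$\partial_vJ_1\ \propto\ (w_P-w_F)\,\frac{t'(\lambda''_1)-t'(\lambda''_2)}{\lambda''_1-\lambda''_2},\tag{7}$$

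which is also generically nonzero.

The next lemma carries the information on the singular set over to the full interaction.

**Lemma 4.** *The real singular set of $F=F^1$ has codimension at least 2.*

*Proof.* Otherwise all $n\times n$ minors of $dF$ share a nonconstant polynomial factor $f$. By (2), every nonzero $n\times n$ minor of $dF^0$ is the highest-degree part of the corresponding minor of $dF$. It is therefore divisible by the highest-degree part of $f$. This contradicts Lemma 2, unless $N''=2$ and that part is a multiple of a power $v^p$.

In the remaining case, $s^pf(h/s)$ tends to a multiple of $v^p$ as $s\to0$. Its zeros are singular for $F^s$ by (3). Choose a generic $h_0$ with $v=0$. Hurwitz's theorem, applied in the variable $v$, gives complex singular points $h_s\to h_0$. At each there is a unit vector $y_s$ in the kernel of $dF^s$, orthogonal to the orbit.

A limit $y$ of these vectors lies in the kernel of $dF^0$ at $h_0$. All levels of $h_0'$ are good, and $\Psi(g'')$ fixes the diagonal of $h''$. Hence $y$ points along $v$. But $dJ^s(y_s)=0$, and dividing by $s$ gives $\partial_vJ_1(h_0)=0$. This contradicts (7). ∎

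We must also exclude solutions that escape to infinity.

**Lemma 5.** *Let $s_j\to s$ in $[0,1]$, and let $h_j$ be real. Suppose that $M_k^{s_j}(h_j)$ converges for every $k$. Then either the $h_j$ are bounded, or the limits are the moments $M^s_k$ of a real nonminimal Hamiltonian.*

*Proof.* For even $k$ put $\theta=\mathrm{tr}\,g_k=\sum\lambda_i^k|Q_i|^2$. Hölder's inequality gives $\|g_l\|\le c\,\theta^{l/k}$ for $l\le k$. By (2),

$$\mathrm{Re}\,\mathrm{tr}\,M_k\ge\theta-c'(1+\theta^{1-1/k}).$$

Thus $\theta$ is bounded for every even $k$.

If the $h_j$ are unbounded, pass to a subsequence on which the eigenvectors converge and each eigenvalue converges or tends to $\pm\infty$, with at least one diverging. A diverging level has $\lambda^k|Q|^2\to0$ for all $k\ge0$, since higher even moments are bounded. Replace its eigenvalue by zero. The resulting limit is nonminimal and has the limiting $g_k$. ∎

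*Proof of Theorems 1 and 2.* Call $\tilde h\notin Gh$ a *partner* of $h$ if it has the same moments. Near a minimal nonsingular point, $F$ is an immersion on a slice transverse to the orbit. Two nearby points with equal moments then lie on one orbit. This local uniqueness holds uniformly for $F^s$ with small $s$ if the point is nonsingular for $F^0$.

We first find an open set without partners. Choose a minimal $h_0$, nonsingular for $F^0$, for which Lemma 1 holds and, in case II, (6) is nonzero. Suppose there were $s_j\to0^+$ and $h_j\to h_0$ with partners $\tilde h_j$ for $F^{s_j}$. By Lemma 1 no nonminimal Hamiltonian has the moments $F^0(h_0)$, so the $\tilde h_j$ are bounded by Lemma 5.

After acting with $G$, a subsequence tends to $h_0$ or, in case II, to $\tau h_0$. The first alternative violates local uniqueness. In the second, $J^{s_j}(h_j)=J^{s_j}(\tilde h_j)$ gives $J_1(h_0)=J_1(\tau h_0)$, contrary to (6). So for small $s>0$ a neighborhood of $h_0$ has no partners for $F^s$. By the scaling (3), $F$ itself has an open set without partners.

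Now let $\Sigma$ be the set of real $h$ that are nonminimal or singular for $F$, and let $Y$ be the closure of $F(\Sigma)$. The minimal singular points have codimension at least 2 by Lemma 4. Since $F$ is constant on their orbits, their image has dimension at most $n-2$. A nonminimal $h$ has the same $g$ as a model with one level fewer, which has at most $n-3$ parameters. Hence $\dim Y\le n-2$.

Outside $\Sigma$ the map $F$ has constant rank $n$, so $F^{-1}(Y)$ has codimension at least 2. Its complement $\Omega$ is therefore open, dense and connected.

Take $h\in\Omega$. The fiber of $F$ through $h$ avoids $\Sigma$, and it is compact by Lemma 5. By local uniqueness it consists of finitely many orbits $Gh,Gh_1,\dots,Gh_p$. A small neighborhood of each $h_j$ is mapped onto an $n$-dimensional analytic manifold $Y_j$ through $F(h)$.

By Lemma 5 and local uniqueness, any partner of a point $\hat h$ near $h$ lies near one of the orbits $Gh_j$. Hence $\hat h$ has a partner exactly when $F(\hat h)\in Y_j$ for some $j$. Each of these conditions is a system of analytic equations in $\hat h$. It holds either on a whole neighborhood of $h$ or on a nowhere dense set.

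Near each point of $\Omega$, then, either all points have partners or those with partners are nowhere dense. These alternatives divide $\Omega$ into two disjoint open sets. The second is nonempty, so by connectedness it is all of $\Omega$. The set of Hamiltonians with partners is semialgebraic and nowhere dense, and thus has lower dimension. ∎

Finitely many measurements already suffice. The argument is a dimension count of the kind used by Sontag [16].

**Corollary.** *Let $h$ satisfy the conclusion of Theorem 1 or 2. For almost every choice of $n+1$ photon energies, each with its own polarization, the $n+1$ absolute intensities determine $h$ up to $G$.*

*Proof.* The competing spectra form a semialgebraic family of dimension at most $n$. Each differs from the true spectrum by a nonzero rational function of $(\omega,e)$. Agreement at $n+1$ settings is therefore a condition of codimension at least $n+1$ on the settings. The union over all competitors has codimension at least 1. ∎

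A general crystal field is thus fixed by 16 intensities, and one with the symmetry of V₂O₅ by 10. Since $F$ is an immersion transverse to the orbits on $\Omega$, the local inverse is also smooth: small errors in the moments produce proportionally small errors in the parameters.

The hypotheses cannot simply be dropped. For rotationally invariant $W$, all orientations of a cubic crystal field give the same isotropic spectrum, so exceptional Hamiltonians exist. If $w$ is a pure monopole potential, it merely shifts $h$ by a multiple of $P^TP$. Then $h$ and $\tau h$ have the same three spectra, and Theorem 2 fails. Some knowledge of $W$ is necessary, because a one-electron term can be moved between $h$ and $w$ without changing $H$. The number of levels must also be restricted. For $W=0$, a continuous positive definite DOS matrix can be changed invisibly by any small rank-4 term of zero integral.

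We have not obtained error bounds uniform in $N$, and we have not analyzed measured data or shown that the actual Hamiltonian of V₂O₅ avoids the exceptional set. The model omits charge-transfer satellites and partly filled d shells, so it does not cover V₆O₁₃.

In summary, within the electron–hole model of a finite d⁰ cluster, angular dependent 2p absorption generically determines the whole orbital-resolved unoccupied d DOS, with the core hole included to all orders. An exact fit with the correct core-hole interaction and number of levels is then the true solution, up to the stated symmetries. In V₂O₅ the multiplet interaction supplies a relative sign that no comparison with the projected DOS could reveal.
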